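\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}
\newcommand{\pfrac}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}

\begin{document}
\title[Necessary and sufficient conditions for stable manifolds]
{Necessary and sufficient conditions for local stable manifolds of nonautonomous difference equations}
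\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the convergence of a single series suffices for the existence of local stable manifolds under a nonuniform $(\mu,\nu)$-dichotomy, and that it is necessary. This removes two of the three hypotheses in a theorem of Bento and Silva and gives larger manifolds, of optimal size when $\mu_{n+1}/\mu_n$ is bounded. For an arbitrary invariant splitting we replace the series by a scalar inequality. In finite dimension, and for perturbations of order greater than two, we prove that this inequality gives a necessary and sufficient condition for each individual linear equation. It also determines the size of the manifolds up to a factor that depends only on the dimension and the order.
\end{abstract}
\maketitle

\section{Introduction}

Our aim is to decide when the equation
\begin{equation}\label{eq:pert}
 x_{m+1}=A_mx_m+f_m(x_m),\quad m\in\N,
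\end{equation}
in a real Banach space $X$, has local stable manifolds for all perturbations with
\begin{equation}\label{eq:f}
 f_m(0)=0,\qquad \|f_m(x)-f_m(y)\|\le c\,\|x-y\|\max\{\|x\|,\|y\|\}^q,
\end{equation}
where $c,q>0$. We want conditions on the linear equation
\begin{equation}\label{eq:lin}
 x_{m+1}=A_mx_m,\quad m\in\N,
\end{equation}
that are necessary as well as sufficient.

Sufficient conditions go back to Perron~\cite{Perron} in the uniform setting and to Pesin~\cite{Pesin} in the nonuniform one. Barreira and Valls~\cite{BV} treated difference equations with a nonuniform exponential dichotomy. Bento and Silva~\cite{BS12} extended their theorem, for $q>1$, to dichotomies given by two arbitrary growth rates $\mu$ and $\nu$. They made three assumptions: the convergence of a series, a gap condition, and a condition on the speed at which the manifolds shrink. In~\cite{BS16}, the closest later work that we know, the same authors allowed arbitrary bounds in the dichotomy and weakened the third assumption, while keeping the gap condition. More recently, Dragi\v{c}evi\'c and Silva~\cite{DS} used a rescaling of time to deduce stable manifold theorems for general growth rates, in continuous time, from exponential ones.

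For differential equations without unstable directions, the question is Lyapunov's problem of stability by the first approximation. The inequality $aq+\eps<0$ of Example~\ref{ex:exp} is known there as Malkin's condition~\cite{Malkin}. Vinograd and Izobov~\cite{VI} characterized exponential stability under higher order perturbations, apart from critical cases, by exponents built from the norms of the evolution operator; see the survey~\cite{Izobov}.

We first prove that the series in~\cite{BS12} alone governs existence, for every $q>0$, and that the gap condition, weakened to a lower limit, governs uniqueness (Theorems~\ref{thm:munu} and~\ref{thm:sharp}). We then drop the growth rates and construct stable manifolds from a scalar inequality involving the norms of the Green function (Theorem~\ref{thm:general}). No criterion based on these norms can do better, even by a constant factor (Theorem~\ref{thm:norms}).

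These converses concern the worst equation in a class. They leave open whether a \emph{given} equation can do better than its norms predict, because of cancellations that the norms do not see. Theorem~\ref{thm:given} shows that it cannot, in finite dimension and in the whole range $q>1$ of~\cite{BS12}, when the size and the decay are required to be uniform over the perturbations. No dichotomy or bound on the coefficients is assumed, unstable directions are allowed, and there is no critical case. The statement is false in infinite dimension (Example~\ref{ex:infinite}). For $q\le1$ we obtain it only with a loss (Remark~\ref{rem:small}).

The existence proofs combine the Lyapunov--Perron equation with Kantorovich's method of majorants~\cite{KA}. The examples for Theorem~\ref{thm:sharp} use alternating diagonal matrices, as do those of~\cite{BS12,BS16}. The duality in the proof of Theorem~\ref{thm:given} is modelled on the criterion of Baras and Pierre~\cite{BP} for superlinear equations with positive kernels; see also~\cite{KV}. Our kernel has no positivity, and Lemmas~\ref{lem:intervals} and~\ref{lem:random} supply a substitute for it.

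Section~\ref{sec:main} contains the definitions and statements, and Section~\ref{sec:ex} the examples. The proofs occupy Sections~\ref{sec:general}--\ref{sec:converse}. In Section~\ref{sec:pert} we estimate the dependence of the manifolds on the perturbation.

\section{Main Results}\label{sec:main}

Let $(A_m)_{m\in\N}$ be invertible operators in $B(X)$. Put $\cA_{m,n}=A_{m-1}\cdots A_n$ and $\cA_{n,m}=\cA_{m,n}^{-1}$ for $m>n$, and $\cA_{n,n}=\Id$. An \emph{invariant splitting} is a sequence of bounded projections $P_n$ with $P_{n+1}A_n=A_nP_n$. We write $Q_n=\Id-P_n$, $E_n=P_n(X)$ and $F_n=Q_n(X)$, and we let $B_n(r)=\{\xi\in E_n:\|\xi\|<r\}$. The Green function and its norms are
\[
 \cG_{m,k}=\begin{cases}\cA_{m,k}P_k&\text{if } m\ge k,\\ -\cA_{m,k}Q_k&\text{if } m<k,\end{cases}
 \qquad g_{m,k}=\|\cG_{m,k}\|.
\]

An \emph{orbit} is a solution $(v_m)_{m\ge n}$ of~\eqref{eq:pert}, and $\cF_{m,n}$ is the map $v_n\mapsto v_m$. Given sets $\Omega_n\subseteq E_n$ containing $0$ and functions $\phi_n\colon\Omega_n\to F_n$ with $\phi_n(0)=0$, we write
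\[
 \cV_n=\{\xi+\phi_n(\xi):\xi\in\Omega_n\},\qquad v_{m,n}(\xi)=\cF_{m,n}(\xi+\phi_n(\xi)).
\]
We call $(\phi_n)$ an \emph{invariant family} if $\cF_{m,n}(\cV_n)\subseteq\cV_m$ whenever $m\ge n$. The class of perturbations satisfying~\eqref{eq:f} is denoted by $\cP_{c,q}$. Using $\|x\|+\|y\|$ instead of the maximum, as in~\cite{BS12}, changes $c$ by at most a factor $2^q$.

A \emph{growth rate} is an increasing sequence $(\mu_n)_{n\ge0}$ in $[1,\infty)$ that tends to infinity. Following~\cite{BS12}, an invariant splitting is a \emph{nonuniform $(\mu,\nu)$-dichotomy}, with constants $a<0\le b$, $\eps\ge0$ and $D\ge1$, if for $m\ge n$
\begin{equation}\label{eq:dich}
 \|\cA_{m,n}P_n\|\le D\pfrac{\mu_m}{\mu_{n-1}}^{a}\nu_{n-1}^\eps,\qquad
 \|\cA_{n,m}Q_m\|\le D\pfrac{\mu_{m-1}}{\mu_n}^{-b}\nu_{m-1}^\eps.
\end{equation}
We set
\begin{gather*}
 S_n=\sum_{k=n}^\infty\mu_k^{aq}\nu_k^\eps,\qquad
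 \gamma_n=\mu_{n-1}^a\nu_{n-1}^{-\eps}S_n^{-1/q},\\
 M_n=\nu_{n-1}^{\eps(q+1)}\sum_{k=n}^\infty\pfrac{\mu_k}{\mu_n}^{-b}\pfrac{\mu_k}{\mu_{n-1}}^{a(q+1)}\nu_k^\eps.
\end{gather*}

\begin{theorem}\label{thm:munu}
Let~\eqref{eq:lin} have a nonuniform $(\mu,\nu)$-dichotomy, let $c,q>0$, and assume that
\begin{equation}\label{eq:series}
 \sum_{k=1}^\infty\mu_k^{aq}\nu_k^\eps<\infty.
\end{equation}
Let $C>D$ and $\delta>0$ satisfy $cD(4D\delta)^q\le\min\{1/4,\,1-D/C\}$. Then every $f\in\cP_{c,q}$ has an invariant family $(\phi_n)$, defined on convex sets $\Omega_n\supseteq B_n(\delta\gamma_n)$, with the following properties.
\begin{enumerate}[$1)$]
\item For $m\ge n$ and $\xi,\bar\xi\in B_n(\delta\gamma_n)$,
\begin{align}
 \|v_{m,n}(\xi)-v_{m,n}(\bar\xi)\|&\le C\pfrac{\mu_m}{\mu_{n-1}}^a\nu_{n-1}^\eps\|\xi-\bar\xi\|,\label{eq:decay}\\
 \|\phi_n(\xi)-\phi_n(\bar\xi)\|&\le cDC^{q+1}M_n\max\{\|\xi\|,\|\bar\xi\|\}^q\|\xi-\bar\xi\|.\label{eq:slope}
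\end{align}
The bound~\eqref{eq:decay} also holds for $P_m(v_{m,n}(\xi)-v_{m,n}(\bar\xi))$.
\item If each $f_m$ is of class $C^1$, then $\phi_n$ is of class $C^1$ on $B_n(\delta\gamma_n)$.
\item Suppose in addition that
\begin{equation}\label{eq:gap}
 \liminf_{m\to\infty}\mu_m^a\mu_{m-1}^{-b}\nu_{m-1}^\eps=0,
\end{equation}
and let $(v_m)_{m\ge n}$ be an orbit. If $\|v_m\|=O(\mu_m^a)$, then $v_m\in\cV_m$ for all large $m$. If $P_nv_n\in B_n(\delta\gamma_n)$ and $\|Q_mv_m\|\le\|P_mv_m\|$ for all $m\ge n$, then $v_n\in\cV_n$.
\end{enumerate}
\end{theorem}

Theorem~1 of~\cite{BS12} uses the radii $\delta\beta_n$, where $\beta_n=\gamma_n\nu_{n-1}^{-\eps/q}$. Besides~\eqref{eq:series} and $q>1$, it assumes that the sequence in~\eqref{eq:gap} tends to zero and that
\begin{equation}\label{eq:third}
 \mu_m^a\beta_m^{-1}\le K\mu_{n-1}^a\beta_n^{-1}\quad\text{for all }m\ge n.
\end{equation}
Its manifolds are restrictions of ours. Indeed, $M_n\le\beta_n^{-q}$, so for small $\delta$ the function $\phi_n$ is $1$-Lipschitz on $B_n(\delta\beta_n)$. Under~\eqref{eq:third}, part~1) gives $P_mv_{m,n}(\xi)\in B_m(\delta\beta_m)$ when $\|\xi\|<\delta\beta_n\nu_{n-1}^{-\eps}/(CK)$. Part~3) gives uniqueness, because it applies to orbits that stay on $1$-Lipschitz graphs through the origin.

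If $E_n\ne\{0\}$, then~\eqref{eq:dich} with $m=n$ forces
\begin{equation}\label{eq:compat}
 D(\mu_n/\mu_{n-1})^a\nu_{n-1}^\eps\ge1\quad\text{for all }n\in\N,
\end{equation}
so nothing is lost by assuming this in the converse. Let $\gamma_n'$ and $M_n'$ be defined like $\gamma_n$ and $M_n$, but with the sums starting at $k=n+1$. They are comparable to $\gamma_n$ and $M_n$, uniformly in $n$, when $\mu_{n+1}/\mu_n$ is bounded.

\begin{theorem}\label{thm:sharp}
Fix $c,q>0$ and data $\mu,\nu,a,b,\eps,D$ satisfying~\eqref{eq:compat}. For each item below there are a diagonal equation~\eqref{eq:lin} in $\R^2$, satisfying~\eqref{eq:dich} with $P_m(x,y)=(x,0)$, and a perturbation $f\in\cP_{c,q}$ with the stated property. The constant $K_0>0$ depends only on $c,q,D$.
\begin{enumerate}[$1)$]
\item If~\eqref{eq:series} fails: every orbit that tends to zero has $P_mv_m=0$ for all $m$.
\item If~\eqref{eq:series} holds and $n$ is given: every orbit $(v_m)_{m\ge n}$ that tends to zero has $\|P_nv_n\|\le K_0\gamma_n'$.
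\item If~\eqref{eq:series} holds and $n$ is given: every orbit $(v_m)_{m\ge n}$ that tends to zero has $\|Q_nv_n\|\ge K_0^{-1}M_n'\|P_nv_n\|^{q+1}$.
\item If~\eqref{eq:gap} fails: there are infinitely many invariant families of linear $1$-Lipschitz functions, and all the orbits on their graphs are $O(\mu_m^a)$.
\end{enumerate}
\end{theorem}

We turn to arbitrary invariant splittings. Given continuous nondecreasing functions $L_m\colon[0,\infty)\to[0,\infty)$, let $\cP_L$ be the class of perturbations with
\[
 f_m(0)=0,\qquad\|f_m(x)-f_m(y)\|\le L_m(\max\{\|x\|,\|y\|\})\,\|x-y\|.
\]
The functions $\omega_m(s)=\int_0^sL_m(t)\,dt$ are convex. We call a nonnegative sequence $h=(h_m)_{m\ge n}$ \emph{admissible} if the \emph{comparison inequality}
\begin{equation}\label{eq:comp}
 u_m\ge h_m+\sum_{k=n}^\infty g_{m,k+1}\,\omega_k(u_k),\quad m\ge n,
\end{equation}
has a solution with values in $[0,\infty)$. In that case the iterates $u^j$ of the right-hand side, starting at $u^0=0$, increase to the least solution $u[h]$. By monotone convergence, $u[h]$ satisfies~\eqref{eq:comp} with equality. Define
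\begin{align*}
 \Omega_n&=\{\xi\in E_n:(\|\cA_{m,n}\xi\|)_{m\ge n}\text{ is admissible}\},\\
 R_n&=\sup\{r\ge0:(rg_{m,n})_{m\ge n}\text{ is admissible}\},
\end{align*}
and let $(U_{m,n}(r))_{m\ge n}$ be the least solution for $h_m=rg_{m,n}$, when it exists.

\begin{theorem}\label{thm:general}
For any invariant splitting, the sets $\Omega_n$ are convex, and every $f\in\cP_L$ has an invariant family $\phi_n\colon\Omega_n\to F_n$ with the following properties. Let $m\ge n$ and $0<r<s<R_n$.
\begin{enumerate}[$1)$]
\item If $\zeta\in X$ and $\|\zeta\|\le r$, then $P_n\zeta\in\Omega_n$ and $\|v_{m,n}(P_n\zeta)\|\le U_{m,n}(r)$.
\item On $B_n(r)$, the map $v_{m,n}$ is Lipschitz with constant $U_{m,n}(s)/(s-r)$.
\item If each $f_k$ is of class $C^1$, then $\phi_n$ is of class $C^1$ on $B_n(R_n)$.
\end{enumerate}
\end{theorem}

Both $R_n$ and $U_{m,n}(r)$ are exact in the following sense.

\begin{theorem}\label{thm:norms}
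Let an equation~\eqref{eq:lin} in $X\neq\{0\}$, an invariant splitting and functions $L_m$ be given. In a suitable Banach space there are an equation with an invariant splitting $(\hat P_m)$ having the same numbers $g_{m,k}$, a perturbation $f\in\cP_L$ and a unit vector $\zeta$ with this property: for all $n\in\N$ and $r>0$, if $(v_m)_{m\ge n}$ is a bounded orbit with $\hat P_nv_n=r\hat P_n\zeta$, then $r\le R_n$ and $\|v_m\|\ge U_{m,n}(r)$ for all $m\ge n$.
\end{theorem}

In finite dimension there is no need to change the equation.

\begin{theorem}\label{thm:given}
For $d\in\N$ and $q>1$ there is $\kappa=\kappa(d,q)>0$ with the following property. Let $\dim X=d$, let $(P_m)$ be an invariant splitting of~\eqref{eq:lin}, and let $L_m(s)=c_ms^q$ with $c_m\ge0$. Let $n\in\N$ and $r>0$, and let $(\rho_m)_{m\ge n}$ be a positive sequence such that every solution of~\eqref{eq:lin} with $\|x_m\|=O(\rho_m)$ satisfies $x_m\in E_m$.

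Suppose that for every $f\in\cP_L$ and every $\zeta\in X$ with $\|\zeta\|\le r$ there is an orbit with
\[
 P_nv_n=P_n\zeta\quad\text{and}\quad\|v_m\|\le\rho_m\ \text{ for all }m\ge n.
\]
Then $(\kappa rg_{m,n})_{m\ge n}$ is admissible and $U_{m,n}(\kappa r)\le\rho_m$ for all $m\ge n$.
\end{theorem}

\begin{corollary}\label{cor}
Let $\dim X<\infty$, $c>0$ and $q>1$, and let $(A_m)$ be any sequence of invertible operators. Take any invariant splitting with $E_n=\{x:\lim_m\cA_{m,n}x=0\}$. For each $n\in\N$ the following are equivalent.
\begin{enumerate}[$a)$]
\item There are $r>0$ and $\rho_m\to0$ such that, for all $f\in\cP_{c,q}$ and $\xi\in B_n(r)$, some orbit has $P_nv_n=\xi$ and $\|v_m\|\le\rho_m$ for all $m\ge n$.
\item There are $r>0$ and $\rho_m\to0$ such that every $f\in\cP_{c,q}$ has an invariant family for which $v_{m,n}$ is defined and $\rho_m$-Lipschitz on $B_n(r)$, for all $m\ge n$.
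\item There are $K>0$ and a nonnegative sequence $u_m\to0$ such that
\[
 g_{m,n}+\sum_{k=n}^\infty g_{m,k+1}u_k^{q+1}\le Ku_m\quad\text{for all }m\ge n.
\]
\end{enumerate}
\end{corollary}

\section{Examples}\label{sec:ex}

The first three examples compare our conditions with the earlier ones. The last shows the role of the dimension in Theorem~\ref{thm:given}.

\begin{example}\label{ex:exp}
Let $\mu_n=\nu_n=e^n$. Then~\eqref{eq:series} reads
\[
 aq+\eps<0,
\]
and the optimal radius is $\gamma_n\asymp e^{-\eps(1+1/q)n}$. The theorem of~\cite{BS12} requires $aq+(q+2)\eps\le0$ and gives $\beta_n\asymp e^{-\eps(1+2/q)n}$.

The local theorem of~\cite{BS16} works on balls of radii $r_k$, where the Lipschitz constants are $cr_k^q$. With the bounds~\eqref{eq:dich}, its hypotheses imply $a+\eps<b$, $\sup_ke^{ak}/r_k<\infty$ and $\sup_ke^{2\eps k}r_k^q<\infty$, and hence $aq+2\eps\le0$. The data $a=-1$, $b=0$, $\eps=2$, $q=3$ violate both $a+\eps<b$ and $aq+2\eps\le0$, but are covered by Theorem~\ref{thm:munu}.
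\end{example}

\begin{example}
For $\mu_n=\nu_n=1+n$, the exact condition is $aq+\eps+1<0$ and the optimal radius is $\gamma_n\asymp n^{-\eps(1+1/q)-1/q}$. Condition~\eqref{eq:third} requires $aq+(q+2)\eps+1\le0$.
\end{example}

\begin{example}
Let each $L_k$ be constant, let $E_n\neq\{0\}$, and put
\[
 \alpha_1=\sup_{m>n}\frac1{g_{m,n}}\sum_{k=n}^{m-1}g_{m,k+1}g_{k,n}L_k,\qquad
 \alpha_2=\sup_n\sum_{k=n}^\infty g_{n,k+1}g_{k,n}L_k.
\]
Suppose that $\alpha_1+\alpha_2<1$. Since $g_{k,n}\le g_{k,m}g_{m,n}$ for $k\ge m\ge n$, the sequence $rg_{m,n}/(1-\alpha_1-\alpha_2)$ solves~\eqref{eq:comp} for $h_m=rg_{m,n}$. Thus $R_n=\infty$, and Theorem~\ref{thm:general} gives global invariant Lipschitz graphs. With the same bounds, the global theorem of~\cite{BS16}, which also asserts uniqueness and Lipschitz constant $1$, assumes $2\alpha_1+\max\{2\alpha_2,\sqrt{\alpha_2}\}<1$ and $\lim_mg_{m,n}g_{n,m}=0$.
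\end{example}

\begin{example}\label{ex:infinite}
Let $X=\ell^\infty(\N)$, $P_m=\Id$, $c=1$ and $q>1$. Let $A_m=\diag(s^j_{m+1}/s^j_m)_{j\in\N}$, where
\[
 s^j_m=e^{-m}\ \text{ for }m\ne j+1,\qquad s^j_{j+1}=e^{-(q+1)j}.
\]
Given any $f\in\cP_{1,q}$ and any orbit, put $z_m=(v_m^j/s_m^j)_j$. We have $\|v_m\|\le e^{-m}\|z_m\|$, and $\sum_ke^{-(q+1)k}/s^j_{k+1}<3$ for every $j$. Hence
\[
 \|z_m\|\le e\|v_1\|+3\max_{k<m}\|z_k\|^{q+1}.
\]
By induction, $\|v_1\|\le1/(12e)$ implies $\|z_m\|\le1/6$ for all $m$. So statement $a)$ of Corollary~\ref{cor} holds for $n=1$.

On the other hand, $g_{m,1}\ge e^{-m}$, and $g_{m,k+1}\ge e^{(q+1)k-m}$ for $m\ge k+2$. If $u$ satisfies the inequality in $c)$, then $y_m=e^mu_m$ satisfies $Ky_m\ge1+\sum_{k\le m-2}y_k^{q+1}$. Thus $y_m\to\infty$, and then $Ky_{m+2}\ge y_m^{q+1}$ forces doubly exponential growth. Therefore $u_m\to\infty$ and $c)$ fails.
\end{example}

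\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

By variation of constants, an orbit with $P_nv_n=\xi$ satisfies
\begin{equation}\label{eq:voc}
 v_m=\cA_{m,n}\xi+\sum_{k=n}^{N-1}\cG_{m,k+1}f_k(v_k)+\cA_{m,N}Q_Nv_N,\quad n\le m\le N.
\end{equation}
For $\xi\in E_n$ we therefore consider the Lyapunov--Perron equation
\begin{equation}\label{eq:LP}
 v_m=\cA_{m,n}\xi+\sum_{k=n}^\infty\cG_{m,k+1}f_k(v_k),\quad m\ge n.
\end{equation}
The operator $\cG_{m+1,k+1}-A_m\cG_{m,k+1}$ is $\Id$ for $k=m$ and zero otherwise. Hence every solution of~\eqref{eq:LP} is an orbit, and $P_nv_n=\xi$. For every orbit with $P_nv_n=\xi$ and every $l\ge n$,
\begin{equation}\label{eq:P}
 P_lv_l=\cA_{l,n}\xi+\sum_{k=n}^{l-1}\cG_{l,k+1}f_k(v_k).
\end{equation}
So if $v$ solves~\eqref{eq:LP}, then $(v_m)_{m\ge l}$ solves it with $(n,\xi)$ replaced by $(l,P_lv_l)$.

Let $v^j=v^j(\xi)$ be the iterates of the right-hand side of~\eqref{eq:LP}, starting at $v^0=0$.

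\begin{lemma}\label{lem:picard}
Let $h$ be admissible, and let $\xi\in E_n$ satisfy $\|\cA_{m,n}\xi\|\le h_m$ for $m\ge n$. Then the iterates are well defined and satisfy $\|v^j_m\|\le u[h]_m$. They converge, for each $m$, to the unique solution of~\eqref{eq:LP} that satisfies $\|v_m\|\le u[h]_m$ for all $m\ge n$.
\end{lemma}

\begin{proof}
If $\|x\|\le s$ and $\|y-x\|\le t-s$, then
\begin{equation}\label{eq:major}
 \|f_k(y)-f_k(x)\|\le\omega_k(t)-\omega_k(s).
\end{equation}
Indeed, dividing the segment from $x$ to $y$ into equal parts bounds the left-hand side by the upper Riemann sums of $L_k$ on $[s,t]$.

Let $u=u[h]$, and let $u^j$ be the iterates that define it. By~\eqref{eq:major} and induction,
\[
 \|v^j_m\|\le u^j_m,\qquad\|v^{j+1}_m-v^j_m\|\le u^{j+1}_m-u^j_m.
\]
So $v^j_m$ converges to some $v_m$ with $\|v_m\|\le u_m$. The terms of the series are dominated by $g_{m,k+1}\omega_k(u_k)$, and thus $v$ solves~\eqref{eq:LP}.

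Let $\bar v$ be any solution with $\|\bar v_m\|\le u_m$. Since $u$ satisfies~\eqref{eq:comp} with equality, \eqref{eq:major} and induction give $\|\bar v_m-v^j_m\|\le u_m-u^j_m$. Hence $\bar v=v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The set $\Omega_n$ is convex because the functions $\omega_k$ are. For $\xi\in\Omega_n$, let $v$ be the limit of the iterates and put $\phi_n(\xi)=Q_nv_n$. Then $\phi_n(0)=0$ and $v_m=v_{m,n}(\xi)$. The iterates do not depend on $h$, so Lemma~\ref{lem:picard} with $h_m=rg_{m,n}$ gives~1).

To prove invariance, let $h_m=\|\cA_{m,n}\xi\|$, $u=u[h]$ and $l>n$. Put $\xi'=P_lv_l$ and
\[
 h'_m=h_m+\sum_{k=n}^{l-1}g_{m,k+1}\omega_k(u_k),\quad m\ge l.
\]
By~\eqref{eq:P}, $\|\cA_{m,l}\xi'\|\le h'_m$. The sequence $(u_m)_{m\ge l}$ solves~\eqref{eq:comp} for $h'$, so $\xi'\in\Omega_l$ and $u[h']_m\le u_m$. It follows that $(u_n,\dots,u_{l-1},u[h']_l,u[h']_{l+1},\dots)$ solves~\eqref{eq:comp} for $h$. By minimality, $u_m=u[h']_m$ for $m\ge l$. The uniqueness in Lemma~\ref{lem:picard} now gives $v_m=v_{m,l}(\xi')$, and so $v_l\in\cV_l$.

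For~2), put
\[
 W_m=\frac{U_{m,n}(s)-U_{m,n}(r)}{s-r},\qquad T_{m,k}=g_{m,k+1}L_k(U_{k,n}(r)).
\]
Subtracting the equations for $U_{m,n}(s)$ and $U_{m,n}(r)$ and using convexity, we get
\begin{equation}\label{eq:W}
 W_m\ge g_{m,n}+\sum_{k=n}^\infty T_{m,k}W_k.
\end{equation}
By induction on $j$, each $v^j_m$ is $W_m$-Lipschitz on $B_n(r)$, and hence so is the limit.

For~3), note that $\|Df_k(x)\|\le L_k(\|x\|)$. By~\eqref{eq:W} and induction, the series defining $v^j_m$ can be differentiated term by term, and $v^j_m$ is of class $C^1$ on $B_n(r)$. Expanding the recursion for the derivatives gives, for $j\ge1$ and as operators on $E_n$,
\[
 Dv^j_m=\cG_{m,n}+\sum_{i=1}^{j-1}\ \sum_{k_1,\dots,k_i\ge n}
 \cG_{m,k_1+1}Df_{k_1}(v^{j-1}_{k_1})\,\cG_{k_1,k_2+1}\cdots Df_{k_i}(v^{j-i}_{k_i})\,\cG_{k_i,n}.
\]
The term indexed by $(k_1,\dots,k_i)$ has norm at most $T_{m,k_1}T_{k_1,k_2}\cdots T_{k_{i-1},k_i}g_{k_i,n}$. By~\eqref{eq:W}, the sum of all these bounds is at most $W_m$. As $j\to\infty$, each term converges pointwise to a continuous function of $\xi$. Therefore $Dv^j_m$ converges pointwise and boundedly to a continuous function. Integration along segments shows that this function is the derivative of $v_{m,n}$. Taking $m=n$ proves~3).
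\end{proof}

\section{Proofs of Theorems~\ref{thm:munu} and~\ref{thm:sharp}}\label{sec:munu}

Put $w_k=\mu_k^{aq}\nu_k^\eps$ and $\sigma_k=D\mu_{k-1}^{-a}\nu_{k-1}^\eps$, so that $\sigma_{k+1}\mu_k^{a(q+1)}=Dw_k$.

\begin{proof}[Proof of Theorem~\ref{thm:munu}]
We take the family given by Theorem~\ref{thm:general} for $L_k(s)=cs^q$. By~\eqref{eq:dich} and $a<b$,
\begin{equation}\label{eq:g}
 g_{m,k}\le\mu_m^a\sigma_k\quad\text{for all }m,k\in\N.
\end{equation}
Let $\theta=cD(4D\delta)^q$ and $z_n=4D\delta S_n^{-1/q}$. Then $cDS_nz_n^q=\theta\le1/4$ and $\sigma_n\delta\gamma_n=z_n/4$. Write $|v|_n=\sup_{m\ge n}\mu_m^{-a}\|v_m\|$. For any sequences with $|v|_n,|\bar v|_n\le z_n$, \eqref{eq:f} and~\eqref{eq:g} give
\begin{equation}\label{eq:contr}
 \sum_{k=n}^\infty g_{m,k+1}\|f_k(v_k)-f_k(\bar v_k)\|\le\theta\mu_m^a|v-\bar v|_n.
\end{equation}
In particular, \eqref{eq:LP} has at most one solution with $|v|_n\le z_n$. The same computation shows that $u_m=z_n\mu_m^a$ solves~\eqref{eq:comp} for $h_m=z_n\mu_m^a/2$. By Lemma~\ref{lem:picard},
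\begin{equation}\label{eq:small}
 \xi\in E_n,\ \ |\cA_{\cdot,n}\xi|_n\le z_n/2\quad\Longrightarrow\quad\xi\in\Omega_n,\ \ |v_{\cdot,n}(\xi)|_n\le z_n.
\end{equation}
This applies to every $\xi\in B_n(\delta\gamma_n)$. We also obtain $R_n\ge2\delta\gamma_n$, which gives~2).

Let $v$ and $\bar v$ be the solutions for $\xi,\bar\xi\in B_n(\delta\gamma_n)$. By~\eqref{eq:LP} and~\eqref{eq:contr},
\[
 |v-\bar v|_n\le\sigma_n\|\xi-\bar\xi\|+\theta|v-\bar v|_n.
\]
Since $1-\theta\ge D/C$, this proves~\eqref{eq:decay}. By~\eqref{eq:P}, the same right-hand side bounds $\mu_m^{-a}\|P_m(v_m-\bar v_m)\|$. Finally,
\[
 \|\phi_n(\xi)-\phi_n(\bar\xi)\|\le\sum_{k=n}^\infty D\pfrac{\mu_k}{\mu_n}^{-b}\nu_k^\eps\,c\max\{\|v_k\|,\|\bar v_k\|\}^q\|v_k-\bar v_k\|,
\]
and~\eqref{eq:slope} follows by inserting~\eqref{eq:decay}.

Now assume~\eqref{eq:gap}, and let $v$ be an orbit with $|v|_n<\infty$. The series in~\eqref{eq:LP} converges absolutely by~\eqref{eq:series} and~\eqref{eq:g}. Moreover,
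\[
 \|\cA_{m,N}Q_Nv_N\|\le D\mu_m^b|v|_n\,\mu_N^a\mu_{N-1}^{-b}\nu_{N-1}^\eps
\]
tends to zero along a subsequence. By~\eqref{eq:voc}, $v$ solves~\eqref{eq:LP}. Since $z_l\to\infty$, we have $|v|_l\le z_l/4$ for all large $l$. For such $l$, \eqref{eq:contr} gives $|\cA_{\cdot,l}P_lv_l|_l\le(1+\theta)|v|_l\le z_l/2$. By~\eqref{eq:small} and uniqueness, $v_l\in\cV_l$.

Suppose instead that $P_nv_n\in B_n(\delta\gamma_n)$ and $\|Q_mv_m\|\le\|P_mv_m\|$ for all $m\ge n$. If $\|v_k\|\le z_n\mu_k^a$ for $n\le k<m$, then~\eqref{eq:P} gives
\[
 \|v_m\|\le2\|P_mv_m\|\le2\mu_m^a(z_n/4+\theta z_n)\le z_n\mu_m^a.
\]
So $|v|_n\le z_n$. As above, $v$ solves~\eqref{eq:LP}, and uniqueness gives $v_n\in\cV_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Give $\R^2$ the maximum norm and let $\cA_{m,n}=\diag(s_m/s_n,\,t_m/t_n)$. Then~\eqref{eq:dich} holds whenever
\[
 \sigma_m^{-1}\le s_m\le\mu_m^a,\qquad D^{-1}\mu_{m-1}^b\nu_{m-1}^{-\eps}\le t_m\le\mu_m^b.
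\]
Both ranges are nonempty, the first one by~\eqref{eq:compat}.

For~4), take $f=0$, $s_m=\mu_m^a$ and $t_m=D^{-1}\mu_{m-1}^b\nu_{m-1}^{-\eps}$. Since~\eqref{eq:gap} fails, $t_m/s_m$ is bounded. The lines $y=\lambda(t_m/s_m)x$ have the required properties for every small $|\lambda|$.

For the other items, let $\mathcal K\subset\N$ be an infinite set with no two consecutive elements. Put
\[
 s_m=\begin{cases}\mu_m^a&\text{if }m\in\mathcal K,\\ \sigma_m^{-1}&\text{otherwise,}\end{cases}\qquad
 t_m=\begin{cases}D^{-1}\mu_{m-1}^b\nu_{m-1}^{-\eps}&\text{if }m-1\in\mathcal K,\\ \mu_m^b&\text{otherwise.}\end{cases}
\]
Then $s_k/s_{k+1}=t_k/t_{k+1}=D\nu_k^\eps$ for $k\in\mathcal K$. With $c_0=c/(q+1)$ and $v=(x,y)$, define
\[
 f_k(v)=c_0\|v\|^q\,(x,-\|v\|)\ \text{ for }k\in\mathcal K,\qquad f_k=0\ \text{ otherwise}.
\]
The inequality $t(s^q-t^q)\le qs^q(s-t)$, valid for $0\le t\le s$, shows that $f\in\cP_{c,q}$.

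Let $v_m=(x_m,y_m)$, $m\ge n$, be an orbit that tends to zero, with $x_n\ne0$. The sequence $y_m/t_m$ is nonincreasing, and it tends to zero along $\mathcal K$. Therefore
\begin{equation}\label{eq:y}
 y_m=c_0D\,t_m\sum_{k\in\mathcal K,\,k\ge m}\mu_k^{-b}\nu_k^\eps\|v_k\|^{q+1}.
\end{equation}
Put $Z_m=|x_m|/s_m$ and $\tau_k=c_0D\nu_k^\eps\|v_k\|^q$. Then $Z_{k+1}=(1+\tau_k)Z_k$ for $k\in\mathcal K$, and $Z_{k+1}=Z_k$ otherwise. In particular $v_k\ne0$.

For $k\in\mathcal K$, \eqref{eq:y} gives $\|v_k\|\ge y_k\ge\tau_k\|v_k\|$, so $\tau_k\le1$. Also $\tau_k\ge c_0Dw_kZ_k^q$. By concavity, $1-(1+\tau)^{-q}\ge(1-2^{-q})\tau$ on $[0,1]$, and hence $Z_k^{-q}-Z_{k+1}^{-q}\ge(1-2^{-q})c_0Dw_k$. Summing, we find
\begin{equation}\label{eq:Z}
 Z_n^{-q}\ge(1-2^{-q})c_0D\sum_{k\in\mathcal K,\,k\ge n}w_k.
\end{equation}

If~\eqref{eq:series} fails, take for $\mathcal K$ the even or the odd numbers, so that $\sum_{\mathcal K}w_k=\infty$. Then~\eqref{eq:Z} is impossible, which proves~1).

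For~2) and~3), take for $\mathcal K$ the even or the odd numbers greater than $n$. Then $Z_n=\sigma_n|x_n|$ and $t_n=\mu_n^b$. If we choose the parity that carries at least half of $S_{n+1}$, then~\eqref{eq:Z} gives~2). If we choose the parity that carries at least half of $M_n'$, then~\eqref{eq:y} and the bound $\|v_k\|\ge\mu_k^a\sigma_n|x_n|$, $k\in\mathcal K$, give~3).
\end{proof}

\section{Proofs of Theorems~\ref{thm:norms} and~\ref{thm:given}}\label{sec:converse}

For Theorem~\ref{thm:norms} we prevent cancellations by giving each time its own coordinate.

\begin{proof}[Proof of Theorem~\ref{thm:norms}]
Let $\hat X$ be the space of sequences $T=(T^j)_{j\ge0}$ in $B(X)$ with $\|T\|=\sum_j\|T^j\|<\infty$. With $\tau_m=\max\{1,2g_{m,m+1}\}$, put
\[
 (\hat P_mT)^j=P_mT^j,\qquad
 (\hat A_mT)^j=\begin{cases}A_mT^j&\text{if }m\le j,\\ A_m(P_m+\tau_mQ_m)T^j&\text{if }m>j.\end{cases}
\]
On coordinate $j$, the new Green function at $(m,k)$ is left multiplication by $\cG_{m,k}$ times a number in $(0,1]$. This number is $1$ if $m\ge k$ or $j\ge k-1$. So the norms $g_{m,k}$ are unchanged.

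Let $\iota_j\in\hat X$ have $\Id$ in coordinate $j$ and zero elsewhere. Take $\zeta=\iota_0$ and $f_k(T)=\omega_k(\|T\|)\iota_k$; then $f\in\cP_L$. Let $v$ be a bounded orbit with $\hat P_nv_n=r\hat P_n\zeta$. For $m>j$, $m\ge n$, the perturbation does not act on coordinate $j$, and
\[
 \|Q_{m+1}v^j_{m+1}\|=\tau_m\|A_mQ_mv^j_m\|\ge2\|Q_mv^j_m\|.
\]
Boundedness forces $Q_mv_m^j=0$ for these $m$. Applying~\eqref{eq:voc} in each coordinate, with $N$ large, we obtain
\[
 v^0_m=r\cG_{m,n},\qquad v^j_m=0\ \ (0<j<n),\qquad v^k_m=\omega_k(\|v_k\|)\cG_{m,k+1}\ \ (k\ge n).
\]
Adding the norms shows that $(\|v_m\|)$ solves~\eqref{eq:comp} for $h_m=rg_{m,n}$.
\end{proof}

For a given equation, cancellations cannot be avoided. We control them with the next two lemmas. Their essential feature is that the constants do not depend on the length of the time interval.

\begin{lemma}\label{lem:intervals}
Let $V$ be a real vector space of dimension $d$, let $I$ be a finite interval of integers, and let $\pi_m$, $m\in I$, be seminorms on $V$. Write $\pi_J=\sum_{m\in J}\pi_m$. There is a family $\cJ$ of subintervals of $I$, covering no point more than $d$ times, such that for every initial segment $I'$ of $I$ and every $z\in V$,
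\[
 \pi_{I'}(z)\le2(3^d-1)\max\{\pi_J(z):J\in\cJ,\ J\subseteq I'\}.
\]
Here $\max\emptyset=0$.
\end{lemma}

\begin{proof}
Put $K_d=2(3^d-1)$, so that $K_d=4+3K_{d-1}$. We use induction on $d$. For $d=0$ the empty family works.

Let $d\ge1$ and $H_1=\emptyset$. Given $H_i$, let $J_i$ be the shortest nonempty initial segment of $I\setminus H_i$ such that $\pi_{J_i}\ge\pi_{H_i}$ on all of $V$. Put $H_{i+1}=H_i\cup J_i$, and let $J_i'$ be $J_i$ without its last point. We stop at the first index $s$ for which no such segment exists, and put $J_s'=I\setminus H_s$.

Suppose that $J_i'\ne\emptyset$. By construction there is $z_i\in V$ with $\pi_{J_i'}(z_i)<\pi_{H_i}(z_i)=1$. By the Hahn--Banach theorem there is a linear functional $\chi_i$ with $\chi_i(z_i)=1$ and $|\chi_i|\le\pi_{H_i}$. Let $\cJ_i$ be the family given by the induction hypothesis for the space $\ker\chi_i$ and the interval $J_i'$. Let $\cJ$ consist of $J_1,\dots,J_{s-1}$ and the members of all the $\cJ_i$. It covers no point more than $d$ times.

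Fix $I'$ and $z$, and let $M$ be the maximum in the statement. Write $I'=H_i\cup I''$, where $I''$ is a possibly empty initial segment of $J_i'$. We have $\pi_{H_i}(z)\le2M$, because either $i=1$ or $\pi_{H_i}\le2\pi_{J_{i-1}}$. This settles the case $I''=\emptyset$.

Otherwise, let $z'=z-\chi_i(z)z_i\in\ker\chi_i$. For every $J\subseteq J_i'$ we have $\pi_J(z-z')\le|\chi_i(z)|\le2M$. Hence $\pi_J(z')\le3M$ for all $J\in\cJ_i$ contained in $I''$, and
\[
 \pi_{I'}(z)\le\pi_{H_i}(z)+\pi_{I''}(z-z')+\pi_{I''}(z')\le(4+3K_{d-1})M.\qedhere
\]
\end{proof}

We will use Auerbach's lemma: a normed space of dimension $d$ has a basis of unit vectors $x_1,\dots,x_d$ whose coordinate functionals $\chi_1,\dots,\chi_d$ have norm one. Consequently $\|z\|\le\sum_i|\chi_i(z)|$ for every vector $z$, and $\|T\|\le\sum_i\|Tx_i\|$ for every operator $T$.

\begin{lemma}\label{lem:random}
Let $\dim X=d$, $\eta_d=(8d^43^d)^{-1}$ and $I=\{n,\dots,N\}$, and let $t_m\ge0$ for $m\in I$. There are random functionals $\ell_m\in X^*$, $m\in I$, with $\|\ell_m\|\le t_m$, such that
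\[
 \lambda_k=\sum_{m\in I}\ell_m\circ\cG_{m,k+1}\quad\text{and}\quad\Lambda_k=\sum_{m\in I}t_mg_{m,k+1}
\]
satisfy
\[
 \PP\big(\|\lambda_k\|<\tau\eta_d\Lambda_k\big)\le\tau\quad\text{for all }\tau>0\text{ and }n-1\le k\le N.
\]
\end{lemma}

\begin{proof}
Let $\pi_m(z)=t_m\|\cA_{m,n}z\|$ for $z\in X$. Apply Lemma~\ref{lem:intervals} to $I$ and to $I$ with the order reversed, and let $\cJ$ be the union of the two families. It covers no point more than $2d$ times. Discard the intervals with $\pi_J=0$; for the others, $\pi_J$ is a norm.

For $J\in\cJ$, Auerbach's lemma gives functionals $\chi_{J,1},\dots,\chi_{J,d}$ with $|\chi_{J,i}|\le\pi_J\le\sum_i|\chi_{J,i}|$. The map $z\mapsto(t_m\cA_{m,n}z)_{m\in J}$ embeds $(X,\pi_J)$ isometrically in an $\ell^1$-sum of copies of $X$. By the Hahn--Banach theorem,
\[
 \chi_{J,i}(z)=\sum_{m\in J}\ell^{J,i}_m(\cA_{m,n}z)\quad\text{for some }\ell_m^{J,i}\in X^*\text{ with }\|\ell^{J,i}_m\|\le t_m.
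\]
Let $\vartheta_{J,i}$ be independent random variables, uniformly distributed on $[-1,1]$, and define
\[
 \ell_m=\frac1{2d^2}\sum_{J\in\cJ,\ J\ni m}\ \sum_{i=1}^d\vartheta_{J,i}\,\ell^{J,i}_m.
\]
Then $\|\ell_m\|\le t_m$.

Fix $k$. We may assume that $\Lambda_k>0$. Some vector $x$ of an Auerbach basis of $X$ satisfies $\sum_mt_m\|\cG_{m,k+1}x\|\ge\Lambda_k/d$. On the initial segment $\{m\in I:m\le k\}$ we have $\cG_{m,k+1}x=\cA_{m,n}z$ with $z=-\cA_{n,k+1}Q_{k+1}x$. On the final segment $\{m\in I:m>k\}$ the same holds with $z=\cA_{n,k+1}P_{k+1}x$. For one of these two segments $I'$ and the corresponding $z$, we have $\pi_{I'}(z)\ge\Lambda_k/(2d)$.

By Lemma~\ref{lem:intervals}, some $J\in\cJ$ with $J\subseteq I'$ has $\pi_J(z)\ge\Lambda_k/(4d\,3^d)$. So $|\chi_{J,i}(z)|\ge\Lambda_k/(4d^23^d)$ for some $i$. Since $J\subseteq I'$, the coefficient of $\vartheta_{J,i}$ in $\lambda_k(x)$ is $\chi_{J,i}(z)/(2d^2)$, which has modulus at least $\eta_d\Lambda_k$. Once the other variables are fixed, the event $|\lambda_k(x)|<\tau\eta_d\Lambda_k$ confines $\vartheta_{J,i}$ to an interval of length at most $2\tau$. As $\|\lambda_k\|\ge|\lambda_k(x)|$, the lemma follows.
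\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:given}]
Here $\omega_k(s)=c_ks^{q+1}/(q+1)$. Put
\[
 \eta=\eta_d(1-1/q)^q,\qquad\kappa=\eta^{1+1/q}.
\]
Fix $I=\{n,\dots,N\}$. On the box $\mathcal B=\prod_{m\in I}[0,\rho_m]$, consider the continuous concave functions
\[
 \Psi_m(u)=u_m-\eta rg_{m,n}-\eta\sum_{k\in I}g_{m,k+1}\omega_k(u_k),\quad m\in I.
\]
We claim that
\begin{equation}\label{eq:claim}
 \text{for every }t\in[0,\infty)^I\text{ there is }u\in\mathcal B\text{ with }\sum_{m\in I}t_m\Psi_m(u)\ge0.
\end{equation}

Given $t$, take $\ell_m$, $\lambda_k$ and $\Lambda_k$ from Lemma~\ref{lem:random}. For each outcome, choose unit vectors $e_k$ with $\lambda_k(e_k)=\|\lambda_k\|$, and let
\[
 \zeta=re_{n-1},\qquad f_k(x)=\omega_k(\|x\|)e_k\ \text{ for }k\in I,\qquad f_k=0\ \text{ otherwise}.
\]
Then $f\in\cP_L$. Let $v$ be an orbit given by the hypothesis. For $m>N$ it solves~\eqref{eq:lin} and is $O(\rho_m)$, so $Q_{N+1}v_{N+1}=0$. By~\eqref{eq:voc},
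\[
 v_m=r\cG_{m,n}e_{n-1}+\sum_{k\in I}\omega_k(\|v_k\|)\,\cG_{m,k+1}e_k,\quad m\in I.
\]
Applying $\ell_m$ and summing over $m$ gives
\begin{equation}\label{eq:test}
 r\|\lambda_{n-1}\|\le\sum_{k\in I}\big(t_k\|v_k\|-\|\lambda_k\|\,\omega_k(\|v_k\|)\big).
\end{equation}
Let $s_k$ be the largest maximizer of $s\mapsto t_ks-\|\lambda_k\|\omega_k(s)$ on $[0,\rho_k]$. It is a monotone function of $\|\lambda_k\|$, hence a random variable. Since $\|v_k\|\le\rho_k$, every outcome satisfies
\begin{equation}\label{eq:test2}
 r\|\lambda_{n-1}\|+\sum_{k\in I}\|\lambda_k\|\,\omega_k(s_k)\le\sum_{k\in I}t_ks_k.
\end{equation}

Put $u_k=\EE s_k$, so that $u\in\mathcal B$. If $\Lambda_k>0$, then by Lemma~\ref{lem:random} the variable $Y_k=\|\lambda_k\|/(\eta_d\Lambda_k)$ stochastically dominates the uniform distribution on $[0,1]$. Therefore
\[
 \EE Y_k\ge\frac12\ge(1-1/q)^q,\qquad\EE Y_k^{-1/q}\le\int_0^1\tau^{-1/q}\,d\tau=\frac1{1-1/q}.
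\]
This is where $q>1$ is needed. By H\"older's inequality,
\[
 u_k^{q+1}\le\EE\big(Y_ks_k^{q+1}\big)\,\big(\EE Y_k^{-1/q}\big)^q.
\]
It follows that
\[
 \EE\|\lambda_{n-1}\|\ge\eta\Lambda_{n-1},\qquad\EE\big(\|\lambda_k\|\omega_k(s_k)\big)\ge\eta\Lambda_k\omega_k(u_k),
\]
and these bounds are trivial when the corresponding $\Lambda_k$ vanishes. Taking expectations in~\eqref{eq:test2} proves~\eqref{eq:claim}.

Let $\mathcal C$ be the set of $y\in\R^I$ for which some $u\in\mathcal B$ satisfies $y_m\le\Psi_m(u)$ for all $m\in I$. It is closed and convex. If $0\notin\mathcal C$, there is $t\in\R^I$ with $\sup_{y\in\mathcal C}\sum_mt_my_m<0$. Since decreasing a coordinate does not leave $\mathcal C$, all $t_m$ are nonnegative, and this contradicts~\eqref{eq:claim}. So some $u^{(N)}\in\mathcal B$ has $\Psi_m(u^{(N)})\ge0$ for all $m\in I$.

Let $N\to\infty$ along a subsequence for which every coordinate of $u^{(N)}$ converges. By Fatou's lemma, the limit satisfies
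\[
 \rho_m\ge u_m\ge\eta rg_{m,n}+\eta\sum_{k=n}^\infty g_{m,k+1}\omega_k(u_k),\quad m\ge n.
\]
Since $\omega_k(\eta^{1/q}s)=\kappa\,\omega_k(s)$, the sequence $\eta^{1/q}u_m\le\rho_m$ solves~\eqref{eq:comp} for $h_m=\kappa rg_{m,n}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Assume $c)$, and choose $t>0$ with $cKt^q\le q+1$. Then $(tu_m)$ solves~\eqref{eq:comp} for $h_m=r_0g_{m,n}$, where $r_0=ct^{q+1}/(q+1)$. Thus $R_n\ge r_0$ and $U_{m,n}(s)\le tu_m\to0$ for $s\le r_0$, and Theorem~\ref{thm:general} gives $b)$. Since $v_{m,n}(0)=0$, $b)$ implies $a)$.

Assume $a)$, where we may take $\rho_m>0$. By the choice of $E_n$, Theorem~\ref{thm:given} applies with the radius $r'=r/(1+\|P_n\|)$. The sequence $u_m=U_{m,n}(\kappa r')$ then satisfies $c)$.
\end{proof}

\begin{remark}\label{rem:small}
We do not know whether Theorem~\ref{thm:given} holds for $0<q\le1$. A weaker conclusion holds for arbitrary functions $L_m$. Let $\tau_k>0$ satisfy $\sum_{k\ge n-1}\tau_k<1$. By Lemma~\ref{lem:random}, some outcome has $\|\lambda_k\|\ge\tau_k\eta_d\Lambda_k$ for all $k$. Use~\eqref{eq:test} for this outcome, with $u_k=\|v_k\|$, and finish the proof as before. This gives a solution $u\le\rho$ of~\eqref{eq:comp} with $h_m=\eta_d\tau_{n-1}rg_{m,n}$ and with $\omega_k$ replaced by $\eta_d\tau_k\omega_k$.
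\end{remark}

\section{Behavior under perturbations}\label{sec:pert}

The Lipschitz dependence on $f$ proved in~\cite{BS12} also needs only~\eqref{eq:series}. For $f,\bar f\in\cP_{c,q}$, let
\[
 \Delta=\sup\big\{\|f_k(x)-\bar f_k(x)\|/\|x\|^{q+1}:k\in\N,\ x\ne0\big\}.
\]

\begin{theorem}
Under the hypotheses of Theorem~\ref{thm:munu}, without~\eqref{eq:gap}, the families $(\phi_n)$ and $(\bar\phi_n)$ constructed for $f$ and $\bar f$ satisfy
\[
 \|\phi_n(\xi)-\bar\phi_n(\xi)\|\le\tfrac43DC^{q+1}M_n\,\Delta\,\|\xi\|^{q+1}\quad\text{for }n\in\N\text{ and }\xi\in B_n(\delta\gamma_n).
\]
\end{theorem}

\begin{proof}
We use the notation of Section~\ref{sec:munu}. Let $v$ and $\bar v$ be the two solutions of~\eqref{eq:LP}. Both $|v|_n$ and $|\bar v|_n$ are at most $z_n$, and at most $H=C\mu_{n-1}^{-a}\nu_{n-1}^\eps\|\xi\|$. By~\eqref{eq:g} and by~\eqref{eq:contr} for $\bar f$,
\[
 |v-\bar v|_n\le\theta|v-\bar v|_n+DS_n\Delta|v|_n^{q+1}\le\theta|v-\bar v|_n+\theta\Delta H/c.
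\]
Since $\theta\le1/4$, we get $|v-\bar v|_n\le\Delta H/(3c)$. Therefore
\[
 \|f_k(v_k)-\bar f_k(\bar v_k)\|\le\Delta\|v_k\|^{q+1}+\|\bar f_k(v_k)-\bar f_k(\bar v_k)\|\le\tfrac43\Delta(H\mu_k^a)^{q+1}.
\]
Multiplying by $g_{n,k+1}\le D(\mu_k/\mu_n)^{-b}\nu_k^\eps$ and summing over $k\ge n$ gives the result.
\end{proof}

\end{document}
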